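\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\proofstep}[1]{\par\smallskip\noindent\textit{#1.}\enspace\ignorespaces}

\title[Normal abelian subgroups and nilpotency class]
      {Normal abelian subgroups of finite \(p\)-groups of bounded class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(p\) be an odd prime, and let a finite \(p\)-group have an abelian
subgroup of order \(p^n\). If its class is at most \(p+1\), it has a
normal abelian subgroup of the same order. In class \(p+2\) it has one
of order at least \(p^{n/2}\), and the fraction \(1/2\) cannot be
raised. In class \(p+3\) no positive fraction is guaranteed. The same
statements hold for elementary abelian subgroups, and we also find the
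thresholds for \(p=2\). This determines, for every prime, the exact
range of the class theorems of Alperin and Glauberman. The proof joins
\(p\) conjugate abelian subgroups by a polynomial family. In class at
most \(p+1\), interpolation makes the limit of the family abelian. In
class \(p+2\) a single coefficient survives, and it produces two abelian
subgroups of the limit, one of which is large enough.
\end{abstract}

\maketitle

\section{Introduction}

Let \(A\) be an abelian subgroup of a finite \(p\)-group \(G\). How
small must the nilpotency class of \(G\) be to force a normal abelian
subgroup of order \(|A|\), and how much can be lost when the class is
larger? Both questions can also be asked for elementary abelian
subgroups, where they compare the rank of \(G\) with its normal rank.
A bound on the class is one of the two hypotheses under which Alperin
and Glauberman \cite{AG} studied normal replacement. The other is a
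bound on \(|A|\), which is the subject of \cite[Problem~21.51]{KN} and
of \cite{GlExist,GCL}.

Alperin and Glauberman proved that an elementary abelian subgroup has
a normal replacement if the class is at most \(p\), or if the class is
at most \(p+1\) and \(G\) has exponent \(p\) \cite{AG}. For arbitrary
abelian subgroups, Glauberman proved the same in class at most \(p-1\)
(see \cite[\S3]{HPPS}), and Gillam proved it for metabelian groups
\cite{Gil}. These are the best results of this kind known to us.

Some hypothesis is needed, as examples of Alperin
\cite[p.~349, Aufgabe~31]{Hup} and Glauberman \cite{Gl} show. Halasi,
Podoski, Pyber and Szab\'o asked whether there is always a normal
abelian subgroup of order at least \(|A|^{1/2}\), and whether the rank
is always at most twice the normal rank \cite[\S3]{HPPS}. We find the
exact class up to which nothing is lost, and the exact loss in every
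larger class. The first theorem gives the positive results for odd
primes, and the second shows that they are sharp.

\begin{theorem}\label{thm:main}
Let \(p\) be odd, and let \(A\) be an abelian subgroup of a finite
\(p\)-group \(G\).
\begin{enumerate}
\item[\textup{(a)}] If \(G\) has class at most \(p+1\), then \(G\) has
a normal abelian subgroup \(N\) with \(|N|=|A|\).
\item[\textup{(b)}] If \(G\) has class at most \(p+2\), then \(G\) has
a normal abelian subgroup \(N\) with \(|N|^2\ge|A|\).
\end{enumerate}
In both parts \(N\) can be chosen with exponent dividing that of \(A\).
\end{theorem}

\begin{theorem}\label{thm:examples}
Let \(s\ge3\) be an integer, and put \(m=s(s-1)/2\).
\begin{enumerate}
\item[\textup{(a)}] For odd \(p\), some finite \(p\)-group of class at
most \(p+2\) has an elementary abelian subgroup of order \(p^{2m}\),
while its normal abelian subgroups have order at most \(p^{m+6ps}\).
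\item[\textup{(b)}] Let \(c=p+3\) if \(p\) is odd and \(c=4\) if
\(p=2\). Some finite \(p\)-group of class at most \(c\) has an
elementary abelian subgroup of order \(p^m\), while its normal abelian
subgroups have order at most \(p^{2ps}\).
\end{enumerate}
\end{theorem}

For \(c\ge1\), let \(\rho(p,c)\) be the least real number \(\rho\) with
the following property: for every abelian subgroup \(A\) of a finite
\(p\)-group of class at most \(c\), that group has a normal abelian
subgroup \(N\) with \(|A|\le|N|^\rho\). Put \(\rho(p,c)=\infty\) if
there is no such number. Define \(\rho_e(p,c)\) in the same way with
\(A\) and \(N\) elementary abelian.

\begin{corollary}\label{cor:threshold}
For odd \(p\),
\[
 \rho(p,c)=\rho_e(p,c)=
 \begin{cases}
 1&\text{if }c\le p+1,\\
 2&\text{if }c=p+2,\\
 \infty&\text{if }c\ge p+3.
 \end{cases}
\]
For \(p=2\),
\[
 \rho(2,c)=
 \begin{cases}
 1&\text{if }c\le3,\\
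 \infty&\text{if }c\ge4,
 \end{cases}
 \qquad
 \rho_e(2,c)=
 \begin{cases}
 1&\text{if }c\le2,\\
 2&\text{if }c=3,\\
 \infty&\text{if }c\ge4.
 \end{cases}
\]
\end{corollary}

In particular, each of the two questions from \cite{HPPS} has an
affirmative answer for all \(p\)-groups of class at most \(c\) exactly
when \(c\le p+2\) for odd \(p\), and exactly when \(c\le3\) for \(p=2\).

What singles out the classes \(p+1\) and \(p+2\)? A non-normal abelian
subgroup has \(p\) conjugates that normalise one another. They generate
a group of class less than \(p\), which may be treated as a Lie ring.
There they are the values at \(t=0,\dots,p-1\) of a polynomial family
of additive subgroups. Brackets within this family are polynomials with
\(p\) prescribed zeros, and their degree is at most the class of \(G\)
minus two. Up to class \(p+1\) they vanish, so the limit of the family
at infinity is abelian. In class \(p+2\) they are constant multiples of
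\(t(t-1)\cdots(t-p+1)\). The odd number \(p\) lies strictly between
twice \((p-1)/2\) and twice \((p+1)/2\), and each of these two
inequalities yields an abelian subgroup of the limit. The larger one
may be smaller than the subgroup we started with, but it meets \(G'\)
in enough new elements to make up for this.

\begin{proof}[Deduction of Corollary~\ref{cor:threshold}]
Both functions are at least one and are nondecreasing in \(c\).
Theorem~\ref{thm:main} gives the upper bounds for odd \(p\). Letting
\(s\) tend to infinity in Theorem~\ref{thm:examples} gives the lower
bound \(2\) in class \(p+2\), and all the infinite values.

Let \(p=2\). Groups of class at most three are metabelian, and in a
finite metabelian \(p\)-group some abelian subgroup of largest order is
normal \cite{Gil}. Hence \(\rho(2,c)=1\) for \(c\le3\). If \(G\) has
class at most two and \(A\) is elementary abelian, then \([A,G]\) is
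central of exponent at most two. Thus \(A[A,G]\) is normal and
elementary abelian, and \(\rho_e(2,2)=1\).
Proposition~\ref{prop:two} below gives \(\rho_e(2,3)\le2\). For the
reverse inequality, take the dihedral group of order \(16\), as in
\cite[\S3]{HPPS}. It has class three and contains a four-group, but no
four-group is normal in it.
\end{proof}

In Section~\ref{sec:polynomial} we prove Theorem~\ref{thm:main} from two
propositions. Section~\ref{sec:orbit} establishes the first, on the
group generated by the \(p\) conjugates. Section~\ref{sec:limits}
establishes the second, on limits of additive subgroups.
Section~\ref{sec:examples} constructs the groups of
Theorem~\ref{thm:examples}, and Section~\ref{sec:two} treats \(2\)-groups
of class three.

\subsection*{Sources of the method}
The plan follows the work of Gong, Chen and Li \cite{GCL} on subgroups
of order \(5^6\). From that paper we take the passage to \(p\)
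conjugates, the step of bounding the class of their product, and
interpolation with a truncated binomial series. Replacing an abelian
subgroup by a limit of its conjugates goes back to Alperin and
Glauberman \cite{AG}. The main addition here is the treatment of the
first case in which interpolation fails. The bilinear maps in the
examples are found by Ol'shanskii's counting method \cite{Ol}.

\subsection*{AI Declaration}
This paper was written by an AI system. Its proofs use no machine
computation.

\section{Conjugates and a polynomial of degree \(p\)}
\label{sec:polynomial}

In Sections~\ref{sec:polynomial}--\ref{sec:limits} the prime \(p\) is
odd. We write \(\gamma_j\) for the \(j\)th term of the lower central
series of \(G\), so that \(\gamma_1=G\) and \(\gamma_2=G'\).

\begin{proposition}\label{prop:orbit}
Let \(G\) be a finite \(p\)-group of class at most \(p+2\), and let
\(A\) be an abelian subgroup that is not normal. There is an element
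\(h\notin N_G(A)\) such that
\[
 Q=AA^h\cdots A^{h^{p-1}}
\]
is a subgroup normalised by \(h\), each factor is normal in \(Q\), and
\(Q\) has class less than \(p\).
\end{proposition}

The second proposition needs some notation. Let \(L\) be a finite
abelian \(p\)-group, written additively, with a chain of subgroups
\(L=L_1\ge L_2\ge\cdots\) that reaches zero. Let \(D\) be an
endomorphism with \(DL_j\le L_{j+1}\) for all \(j\). Since \((p-1)!\) is
invertible on \(L\), we can define
\[
 u=\sum_{i=0}^{p-1}\binom ti D^i=1+\sum_{i=1}^{p-1}u_it^i .
\]
The coefficients \(u_i\) are polynomials in \(D\), and
\(u_iL_j\le L_{i+j}\). For \(t=0,\dots,p-1\), the value of \(u\) is
\((1+D)^t\).

For a finite abelian group \(X\), let \(\widehat X\) be the group of
formal series \(f=\sum_{i\in\mathbb Z}f_it^i\) with \(f_i\in X\) and
\(f_i=0\) for all large \(i\). The degree of \(f\) is the largest \(i\)
with \(f_i\ne0\), and \(\deg0=-\infty\). Call a subgroup
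\(\Lambda\le\widehat X\) a \emph{lattice} if \(t^{-1}\Lambda\le\Lambda\)
and, for some \(r\), it contains all series of degree at most \(-r\) and
none of degree greater than \(r\). The operator \(u\) acts on
\(\widehat L\). For \(X\le L\) put
\[
 \Lambda(X)=\{f\in\widehat X:\deg uf\le0\},\qquad
 X_\infty=\{(uf)_0:f\in\Lambda(X)\}.
\]
We call \(X_\infty\) the \emph{limit} of \(X\). It is a subgroup of
\(L\), and \(X\le Y\) implies \(X_\infty\le Y_\infty\).

\begin{proposition}\label{prop:limit}
Let \(X\le L\).
\begin{enumerate}
\item[\textup{(a)}] Every lattice \(\Lambda\le\widehat X\) satisfies
\(|\Lambda:t^{-1}\Lambda|=|X|\).
\item[\textup{(b)}] The group \(\Lambda(X)\) is a lattice, and
\(|X_\infty|=|X|\).
\item[\textup{(c)}] We have \(|X_\infty\cap L_j|\ge|X\cap L_j|\) for all
\(j\). If \(DX\not\le X\), the inequality is strict for some \(j\).
\end{enumerate}
\end{proposition}

We also use the Lazard correspondence \cite{Laz},
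\cite[Chapter~10]{Kh}. It makes the underlying set of a finite
\(p\)-group of class less than \(p\) into a Lie ring. Subgroups are the
same as subrings, normal subgroups are the same as ideals, and the
construction is compatible with quotients and automorphisms. Two
elements commute if and only if their Lie bracket is zero, and their
product is then their sum.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(A_{\mathrm{in}}\) be the given subgroup and \(q\) its exponent. A
subgroup of \(G\) will be called \emph{admissible} if it is abelian of
exponent dividing \(q\).

\proofstep{An extremal subgroup}
Put \(\Pi(A)=\prod_{j=1}^{p+2}|A\cap\gamma_j|\). For part~(a), choose an
admissible subgroup \(A\) of order \(|A_{\mathrm{in}}|\) with \(\Pi(A)\)
as large as possible. For part~(b), choose \(A\) among all admissible
subgroups so that the triple
\begin{equation}\label{eq:triple}
 \bigl(\,|A|\,|A\cap\gamma_2|,\ \ |A\cap\gamma_2|,\ \ \Pi(A)\,\bigr)
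\end{equation}
is lexicographically largest. In the second case
\(|A|^2\ge|A|\,|A\cap\gamma_2|\ge|A_{\mathrm{in}}|\). In either case it
suffices to show that \(A\) is normal. Suppose that it is not, and take
\(h\) and \(Q\) from Proposition~\ref{prop:orbit}.

\proofstep{The Lie ring}
Let \(L\) be the Lie ring of \(Q\), and put \(L_j=Q\cap\gamma_j\). For
the rest of this proof, square brackets denote the Lie bracket. The
\(L_j\) are ideals, and
\[
 [L_i,L_j]\le L_{i+j},\qquad L_{p+3}=0 .
\]
Conjugation by \(h\) is an automorphism \(1+D\) of \(L\). It is trivial
on each \(L_j/L_{j+1}\), so \(DL_j\le L_{j+1}\), and the notation of
Proposition~\ref{prop:limit} applies. Since \(h\) does not normalise
\(A\), we have \(DA\not\le A\).

The ring \(L\) is the sum of the ideals \((1+D)^iA\), \(0\le i<p\).
Hence \(qL=0\). Every additive subgroup of \(L\) on which the bracket
vanishes is therefore an admissible subgroup of \(G\).

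\proofstep{The commutator polynomial}
Let \(a,b\in A\). The coefficient of \(t^i\) in \(ua\) lies in
\(L_{i+1}\), so the coefficient of \(t^i\) in \([ua,ub]\) lies in
\(L_{i+2}\). Thus \([ua,ub]\) has degree at most \(p\). It vanishes at
\(t=0,\dots,p-1\), because the conjugates of \(A\) are abelian. Put
\[
 \pi(t)=t(t-1)\cdots(t-p+1),
\]
and let \(\sigma(a,b)\in L_{p+2}\) be the coefficient of \(t^p\) in
\([ua,ub]\). The polynomial \([ua,ub]-\pi(t)\sigma(a,b)\) has degree
less than \(p\) and vanishes at \(0,\dots,p-1\). The Vandermonde
determinant of these integers is prime to \(p\), so this polynomial is
zero.

The map \(\sigma\) is biadditive and alternating. Extending it and the
bracket to series in the usual way, we obtain
\begin{equation}\label{eq:bracket}
 [uf,ug]=\pi(t)\,\sigma(f,g)\qquad(f,g\in\widehat A\,).
\end{equation}
For \(f,g\in\Lambda(A)\), the left side has degree at most zero and
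constant term \([(uf)_0,(ug)_0]\). Consequently,
\begin{equation}\label{eq:isotropic}
 \text{if \(X\le A\) and \(\sigma(X,X)=0\), then \(X_\infty\) is
 admissible.}
\end{equation}

Suppose that \(\sigma=0\). By \eqref{eq:isotropic} and
Proposition~\ref{prop:limit}, the limit \(A_\infty\) is admissible, has
order \(|A|\), and satisfies
\[
 |A_\infty\cap\gamma_2|\ge|A\cap\gamma_2|,\qquad \Pi(A_\infty)>\Pi(A).
\]
This contradicts either choice of \(A\). In part~(a) we have
\(L_{p+2}=0\) and hence \(\sigma=0\), so that part is proved. From now on
we are in part~(b), and \(\sigma\ne0\).

\proofstep{The top layer of the limit}
Let
\[
 R=\{a\in A:\sigma(a,A)=0\}.
\]
Then \(R<A\). If \(a\in A\cap L_2\), then
\(\sigma(a,A)\le L_{p+3}=0\). Thus \(R\cap L_2=A\cap L_2\). For
\(f\in\widehat A\), write \(\bar f\) for the series obtained by reducing
the coefficients modulo \(R\). The series \(\sigma(f,g)\) depends only
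on \(\bar f\) and \(\bar g\), and its degree is at most
\(\deg\bar f+\deg\bar g\).

Let \(f\in\Lambda(A)\). The series \(uf\) and \(f\) have the same
coefficients modulo \(L_2\). Hence \(f_i\in A\cap L_2\le R\) for
\(i>0\), so that
\begin{equation}\label{eq:degree}
 \deg\bar f\le0,
\end{equation}
and \((uf)_0\equiv f_0\pmod{L_2}\). For \(a\in A\), the series
\([uf,ua]\) has degree at most \(p-1\). By \eqref{eq:bracket} and
\eqref{eq:degree}, its coefficient of \(t^p\) is \(\sigma(f_0,a)\).
Therefore \(f_0\in R\). We have shown that
\begin{equation}\label{eq:top}
 A_\infty\le R+L_2 .
\end{equation}

\proofstep{Two abelian subgroups of the limit}
Put \(k=(p-1)/2\), and for \(d\ge0\) let
\[
 \Lambda_d=\{f\in\Lambda(A):\deg\bar f\le-d\}.
\]
By \eqref{eq:degree}, we have
\(t^{-d}\Lambda(A)\le\Lambda_d\le\Lambda(A)\). Also
\(t^{-1}\Lambda_d\le\Lambda_{d+1}\le\Lambda_d\). In particular
\(\Lambda_k\) is a lattice. Consider the homomorphisms
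\[
 \Lambda_k\longrightarrow A/R,\quad f\longmapsto\bar f_{-k},
 \qquad\qquad
 \Lambda_{k+1}\longrightarrow A_\infty,\quad f\longmapsto(uf)_0 .
\]
Denote their images by \(X/R\) and \(Y\). The first has kernel
\(\Lambda_{k+1}\). The kernel of the second consists of the \(f\) with
\(\deg uf\le-1\) and \(\deg\bar f\le-k-1\), so it is
\(t^{-1}\Lambda_k\). Proposition~\ref{prop:limit}(a) now gives
\(|X:R|\,|Y|=|A|\). Since \(|X_\infty|=|X|\), this says that
\begin{equation}\label{eq:product}
 |X_\infty|\,|Y|=|A|\,|R| .
\end{equation}

Let \(f,g\in\Lambda_k\). The right side of \eqref{eq:bracket} has degree
at most \(p-2k=1\), and its coefficient of \(t\) is
\(\sigma(\bar f_{-k},\bar g_{-k})\). The left side has degree at most
zero. Hence \(\sigma(X,X)=0\), and \(X_\infty\) is admissible by
\eqref{eq:isotropic}.

Next let \(f,g\in\Lambda_{k+1}\). The right side of \eqref{eq:bracket}
now has degree at most \(p-2k-2=-1\). Thus the constant term
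\([(uf)_0,(ug)_0]\) of the left side is zero, and \(Y\) is admissible.

\proofstep{Comparison with the extremal subgroup}
Let \(B\) be one of \(X_\infty\) and \(Y\), of the larger order. By
\eqref{eq:product},
\[
 |B|^2\ge|A|\,|R|>|R|^2 .
\]
Since \(B\le A_\infty\), the inclusion \eqref{eq:top} gives
\[
 |B:B\cap L_2|\le|R:R\cap L_2|=|R|/|A\cap L_2| .
\]
It follows that
\[
 |B\cap L_2|\ge\frac{|B|}{|R|}\,|A\cap L_2|>|A\cap L_2|
\]
and
\[
 |B|\,|B\cap L_2|\ge\frac{|B|^2}{|R|}\,|A\cap L_2|\ge|A|\,|A\cap L_2| .
\]
So the triple \eqref{eq:triple} is larger for \(B\) than for \(A\).
This contradiction proves part~(b).
\end{proof}

\section{Bounding the class of the product of the conjugates}
\label{sec:orbit}

\begin{proof}[Proof of Proposition~\ref{prop:orbit}]
Let \(M=N_G(A)\). Since \(M<G\), we have \(M<N_G(M)\). Choose
\(h\in N_G(M)\setminus M\) with \(h^p\in M\), and put \(A_i=A^{h^i}\).
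These subgroups are normal in \(M\), and \(A_p=A_0\). Their product
\(Q\) is therefore a subgroup of \(M\) normalised by \(h\), and each
\(A_i\) is normal in \(Q\). Write \(P_i=A_0A_1\cdots A_i\), so that
\(Q=P_{p-1}\).

\proofstep{Repeated entries}
Consider a left-normed commutator of elements of \(Q\). Once an entry
from \(A_i\) has occurred, all later partial commutators lie in
\(A_i\). A second entry from the abelian group \(A_i\) then makes the
commutator trivial. The group \(P=P_{p-2}\) is generated by \(p-1\) of
the \(A_i\), so it follows that \(P\) has class at most \(p-1\).

\proofstep{Depth of the last conjugate}
We claim that \(P_i\le P_{i-1}\gamma_{i+1}\) for \(i\ge1\). For \(i=1\)
this follows from \(a^h=a[a,h]\). If it holds for \(i\), then
\(P_i=P_{i-1}(P_i\cap\gamma_{i+1})\) by Dedekind's law. We have
\(P_{i-1}^h\le P_i\), and \(h\) centralises
\(\gamma_{i+1}/\gamma_{i+2}\). Hence \(P_i^h\le P_i\gamma_{i+2}\). As
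\(P_{i+1}=A_0P_i^h\), the claim follows by induction.

Taking \(i=p-1\) gives \(Q=P(Q\cap\gamma_p)\). Also
\(P=A(P\cap\gamma_2)\), since every conjugate of \(A\) lies in
\(A\gamma_2\). Thus \(Q\) is generated by
\[
 A\ \cup\ (P\cap\gamma_2)\ \cup\ (Q\cap\gamma_p).
\]

\proofstep{Commutators of weight \(p\)}
The \(p\)th term of the lower central series of \(Q\) is the normal
closure in \(Q\) of the left-normed commutators with \(p\) entries from
this generating set. Suppose that one of them is nontrivial. Its entries
do not all lie in \(P\), so one of them lies in \(\gamma_p\). Of the
other \(p-1\) entries, at most one lies in \(A\), and the rest lie in
\(\gamma_2\). The commutator therefore belongs to \(\gamma_j\) with
\[
 j=p+1+2(p-2)=3p-3\ge p+3 .
\]
But \(\gamma_{p+3}=1\). Hence \(Q\) has class less than \(p\).
\end{proof}

\section{Limits of additive subgroups}\label{sec:limits}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
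Every term of \(u-1\) is divisible by the nilpotent endomorphism \(D\).
Thus \(u\) is invertible, and \(u^{-1}\) is again a polynomial in \(t\)
and \(D\). In particular, if \(C\le L\) and \(DC\le C\), then
\(u\widehat C=\widehat C\) and \(C_\infty=C\).

\proofstep{The index of a lattice}
Let \(\Lambda\le\widehat X\) be a lattice. For large \(r\) it has finite
index in the group \(\Omega\) of all series in \(\widehat X\) of degree
at most \(r\). Computing \(|\Omega:t^{-1}\Lambda|\) in two ways gives
\[
 |\Omega:\Lambda|\,|\Lambda:t^{-1}\Lambda|
 =|\Omega:t^{-1}\Omega|\,|t^{-1}\Omega:t^{-1}\Lambda|
 =|X|\,|\Omega:\Lambda| .
\]
This proves~(a).

\proofstep{The order of the limit}
Choose \(r\) so that \(u\) and \(u^{-1}\) have degree at most \(r\) in
\(t\). Then \(\deg f\le-r\) implies \(\deg uf\le0\), which in turn
implies \(\deg f\le r\). Since \(u\) commutes with \(t^{-1}\), it
follows that \(\Lambda(X)\) is a lattice. The map \(f\mapsto(uf)_0\)
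from \(\Lambda(X)\) onto \(X_\infty\) has kernel \(t^{-1}\Lambda(X)\).
Part~(a) gives \(|X_\infty|=|X|\), which proves~(b).

\proofstep{Descent in the filtration}
The limit of \(X\cap L_j\) lies in both \(X_\infty\) and
\((L_j)_\infty=L_j\). By~(b) it has order \(|X\cap L_j|\). This gives
the inequality in~(c).

Suppose that \(DX\not\le X\). Take the largest \(j\) with
\(D(X\cap L_j)\not\le X\), and put \(C=X\cap L_{j+1}\). Then
\(DC\le C\), so \(C=C_\infty\le X_\infty\). Choose \(a\in X\cap L_j\)
with \(Da\notin X\). Evaluating \(u\) at \(t=1\) shows that
\(Da=\sum_{i\ge1}u_ia\). There is therefore a largest \(d\ge1\) with
\(u_da\notin C\). The terms of \(ua\) of degree greater than \(d\) form
an element of \(\widehat C\), which we can write as \(ug\) with
\(g\in\widehat C\). Now \(t^{-d}(a-g)\) lies in \(\Lambda(X)\), and its
image under \(u\) has constant term \(u_da\). Hence
\(X_\infty\cap L_{j+1}\) contains both \(C\) and the element
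\(u_da\notin C\). So \(|X_\infty\cap L_{j+1}|>|X\cap L_{j+1}|\).
\end{proof}

\section{Groups of class \(p+2\) and \(p+3\)}\label{sec:examples}

The examples are extensions of a group of class two by an automorphism
of order \(p\). Their commutator maps are chosen so that the polynomial
\([ua,ub]\) of Section~\ref{sec:polynomial} is a nonzero multiple of
\(t^p-t\). In this section \(p\) is any prime unless stated otherwise.

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Put \(U=\F^m\).

\proofstep{Three bilinear maps}
There are bilinear maps \(\alpha,\mu,\nu:U\times U\to\F^s\), with
\(\alpha\) alternating and \(\mu\) symmetric, such that
\[
 \alpha(X,X)\ne0,\qquad \mu(X,X)\ne0,\qquad \nu(X,Y)\ne0
\]
for all subspaces \(X,Y\le U\) of dimension \(s\). To see this, choose
each map uniformly at random among the maps of its type, as in
\cite{Ol}. For fixed \(X\) and \(Y\), the three conditions fail with
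probabilities \(p^{-sm}\), \(p^{-s(m+s)}\) and \(p^{-s^3}\). There are
fewer than \(p^{sm}\) subspaces of dimension \(s\), and \(s^3\ge2sm\).
For each map the expected number of failures is therefore less than one.

\proofstep{A common construction}
For \(1\le a\le p\), let \(U_a\) be the space of polynomials in \(x\) of
degree less than \(a\) with coefficients in \(U\). Let \(V\) be a direct
sum of such spaces, and let \(W\) be the space of all functions
\(\F\to\F^r\). A generator \(h\) of a cyclic group of order \(p\) acts
on both spaces by \(f(x)\mapsto f(x+1)\). Put \(D=h-1\). On \(U_a\) the
map \(D\) lowers the degree of a nonconstant polynomial by exactly one,
and its kernel is \(U\). Since \(D^p=0\), every \(h\)-invariant subspace
\(I\le V\) satisfies
\begin{equation}\label{eq:socle}
 \dim I\le p\dim(I\cap\ker D).
\end{equation}

Fix \(c\ge p+1\). Let \(V_j\) consist of the vectors whose component in
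each summand \(U_a\) has degree at most \(a-j\). Let \(W_j\) consist of
the functions given by polynomials of degree at most \(c-j\). Then
\(V_1=V\) and \(W_1=W_2=W\), while \(DV_j\le V_{j+1}\) and
\(DW_j\le W_{j+1}\). Let \(E\le V\) be the sum of the subspaces
\(x^{a-1}U\le U_a\), one for each summand.

Suppose that \(\delta:V\times V\to W\) is an \(h\)-equivariant bilinear
map with
\begin{equation}\label{eq:conditions}
 \delta(V_i,V_j)\le W_{i+j}\quad(i,j\ge1),\qquad \delta(E,E)=0 .
\end{equation}
Let \(T\) be the group on \(V\times W\) with multiplication
\[
 (v,w)(v',w')=(v+v',\,w+w'+\delta(v,v')),
\]
and put \(G=T\rtimes\langle h\rangle\). Commutators in \(T\) are given by
\(\beta(v,v')=\delta(v,v')-\delta(v',v)\). The subgroup \(E\times W\) is
elementary abelian.

The sets \(T_j=V_j\times W_j\) are \(h\)-invariant subgroups with
\([T_j,T]\le T_{j+1}\). The identity
\[
 (hv,hw)=(v,w)\,\bigl(Dv,\,Dw-\delta(v,Dv)\bigr)
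\]
shows that \(h\) acts trivially on \(T_j/T_{j+1}\). Hence
\(G\ge T_2\ge\dots\ge T_{c+1}=1\) is a central series, and \(G\) has
class at most \(c\).

If \(N\) is a normal abelian subgroup of \(G\), the image \(I\) of
\(N\cap T\) in \(V\) is \(h\)-invariant, with \(\beta(I,I)=0\). Since
\(|N:N\cap T|\le p\), we have
\begin{equation}\label{eq:normal}
 \log_p|N|\le1+pr+\dim I .
\end{equation}
It remains to choose \(V\) and \(\delta\), and to bound \(\dim I\).
Below, a bilinear map on \(U\) is applied to polynomials by multiplying
out, and the result is regarded as a function on \(\F\). Formal
differentiation commutes with \(h\), so all the maps \(\delta\) that we
define are equivariant.

\proofstep{The groups of part~\textup{(b)}}
Take \(r=s\). For odd \(p\), put \(b=(p+3)/2\), so that \(3\le b\le p\).
Let \(V=U_b\), \(c=p+3\), and
\[
 \delta(f,g)=\alpha(f,g)-\alpha(\partial f,\partial g),\qquad
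 \partial=\frac1{(b-1)!}\Bigl(\frac d{dx}\Bigr)^{b-2}.
\]
For \(f\in V_i\) and \(g\in V_j\), this has degree at most
\(2b-i-j=c-i-j\). Since \(\partial x^{b-1}=x\), we have
\[
 \delta(x^{b-1}y,x^{b-1}z)=(x^{p+1}-x^2)\,\alpha(y,z)\qquad(y,z\in U),
\]
which is the zero function on \(\F\). Thus \eqref{eq:conditions} holds.
The operator \(\partial\) kills constants, so \(\beta\) restricts to
\(2\alpha\) on \(U\).

For \(p=2\), let \(V=U_2\) and \(c=4\). Choose a bilinear map
\(\alpha_0\) with \(\alpha_0(y,z)-\alpha_0(z,y)=\alpha(y,z)\), and put
\[
 \delta(f,g)=\alpha_0\bigl(f(x),g(x+1)\bigr).
\]
For \(f\in V_i\) and \(g\in V_j\) the degree is at most \(4-i-j\), and
\(\delta(E,E)=0\) because \(x(x+1)\) vanishes on \(\mathbb F_2\). Here
\(\beta\) restricts to \(\alpha\) on \(U\).

In both cases \(\dim E=m\), and \(\alpha\) vanishes on \(I\cap U\).
Hence \(\dim(I\cap U)\le s-1\). By \eqref{eq:socle} and
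\eqref{eq:normal},
\[
 \log_p|N|\le1+ps+p(s-1)\le2ps .
\]

\proofstep{The groups of part~\textup{(a)}}
Let \(p\) be odd. Keep \(b\) and \(\partial\) as above, and put
\(a=(p+1)/2\ge2\). Take \(V=U_a\oplus U_b\), \(r=3s\) and \(c=p+2\). With
a prime denoting the formal derivative, define
\[
 \omega(f,g)=\mu(f',g)-\mu(f,g'),\qquad
 \tau(f,g)=\nu(f,g)-\nu\Bigl(\frac{f^{(a-1)}}{(a-1)!},\,\partial g\Bigr),
\]
and
\[
 \delta\bigl((f_1,f_2),(g_1,g_2)\bigr)
 =\bigl(\omega(f_1,g_1),\ \omega(f_2,g_2),\ \tau(f_1,g_2)\bigr).
\]
On \(V_i\times V_j\), the three components have degrees at most
\(2a-1-i-j\), \(2b-1-i-j\) and \(a+b-i-j\). None of these exceeds
\(c-i-j\). For \(y,z\in U\) and every \(n\), we have
\[
 \omega(x^ny,x^nz)=0,\qquad
 \tau(x^{a-1}y,x^{b-1}z)=(x^p-x)\,\nu(y,z).
\]
Thus \eqref{eq:conditions} holds, and \(\dim E=2m\).

As \(\mu\) is symmetric, \(\omega\) is skew-symmetric, so the first two
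components of \(\beta\) are twice those of \(\delta\). It follows that
\(\omega\) vanishes on each of the projections \(I_1\le U_a\) and
\(I_2\le U_b\) of \(I\). Fix \(i\in\{1,2\}\) and let
\(y,z\in DI_i\cap U\). Then \(z\in I_i\), and \(I_i\) contains a
polynomial \(xy+y_0\) with \(y_0\in U\). Therefore
\[
 0=\omega(xy+y_0,z)=\mu(y,z).
\]
Hence \(\dim(DI_i\cap U)\le s-1\). Applying \eqref{eq:socle} to
\(DI_1\) and \(DI_2\) gives \(\dim DI\le2p(s-1)\).

Now put \(J=I\cap\ker D\le U\oplus U\). Let \(X\) be the projection of
\(J\) to the first summand, and let \(Y=\{z\in U:(0,z)\in J\}\). On
constants \(\tau\) agrees with \(\nu\). The third component of \(\beta\)
therefore gives \(\nu(X,Y)=0\), and one of \(X,Y\) has dimension less
than \(s\). So \(\dim J=\dim X+\dim Y\le m+s-1\). Since
\(\dim I=\dim J+\dim DI\), the bound \eqref{eq:normal} becomes
\[
 \log_p|N|\le1+3ps+(m+s-1)+2p(s-1)\le m+6ps. \qedhere
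\]
\end{proof}

\section{Elementary abelian subgroups for the prime two}\label{sec:two}

One upper bound in Corollary~\ref{cor:threshold} remains to be proved.
The exchange used here is modelled on Thompson's replacement argument
and on the construction of zero subalgebras in \cite[\S2]{HPPS}.

\begin{proposition}\label{prop:two}
Let \(A\) be an elementary abelian subgroup of a finite \(2\)-group
\(G\) of class at most three. Then \(G\) has a normal elementary abelian
subgroup \(N\) with \(|N|^2\ge|A|\).
\end{proposition}

\begin{proof}
The group \(G'\) is abelian, and \(Z=\gamma_3(G)\) is central. For
\(h\in G\), the map \(a\mapsto[a,h]Z\) is a homomorphism from \(A\) to
\(G'/Z\). Since \(A\) is abelian, the Hall--Witt identity gives
\begin{equation}\label{eq:symmetric}
 [a,h,a']=[a',h,a]\qquad(a,a'\in A).
\end{equation}

Consider pairs \((B,C)\) with \(B\le A\) and \(Z\le C\le G'\) such that
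\(C/Z\) is elementary abelian, \([B,C]=1\), and \(|A:B|=|C:Z|\). The
pair \((A,Z)\) is one of them. Choose a pair with \(|B|\) least.

We claim that \([B,G]\le C\). Otherwise, for some \(h\in G\), the
subgroup
\[
 B_1=\{b\in B:[b,h]\in C\}
\]
is proper in \(B\). Let \(C_1\) be generated by \(C\) and the elements
\([b,h]\) with \(b\in B\). Then \(C_1/Z\) is elementary abelian and
\(|C_1:C|=|B:B_1|\). For \(b\in B\) and \(b_1\in B_1\), the identity
\eqref{eq:symmetric} gives \([b,h,b_1]=[b_1,h,b]=1\). Thus
\([B_1,C_1]=1\), and the pair \((B_1,C_1)\) contradicts the choice of
\(B\).

It follows that \(BC\) is abelian. It is also normal, because
\([B,G]\le C\) and \([C,G]\le Z\le C\). Let \(N\) be its subgroup of
elements of order at most two. The rank of a finite abelian \(2\)-group
is at least that of each of its sections, so \(|N|\ge|B|\) and
\(|N|\ge|C:Z|\). Hence \(|N|^2\ge|B|\,|C:Z|=|A|\).
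\end{proof}

\end{document}
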